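\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A Short Proof of Unimodality for Near-Rectangular Ferrers Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}
Zbarsky proved that the partitions inside a near-rectangular Ferrers diagram $\lambda$ with $b\ge 5$ sufficiently long rows have a unimodal rank generating function. We give a short, self-contained proof, which uses no computer check and no facts about primes, and which requires of the shape only that $\lambda_b\ge\frac{b-1}{b}\lambda_1$. The same argument confirms his conjecture on the analogous problem for distinct parts.

\section{Introduction}
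We identify a partition $\lambda=(\lambda_1,\ldots,\lambda_b)$ with its Ferrers diagram, write $|\lambda|$ for its number of squares, and set
\[
G_\lambda(q)=\sum_{\mu\subseteq\lambda}q^{|\mu|}.
\]
A polynomial is \emph{unimodal} if its coefficients never strictly rise after they have strictly fallen. For the rectangle $(c^k)$ with $k$ rows of length $c$, unimodality of $G_{(c^k)}$ is a theorem of Sylvester~\cite{Sylvester}. Stanton~\cite{Stanton} showed that $G_\lambda$ is unimodal when $b\le3$ and that it need not be when $b=4$. Stanley and Zanello~\cite{SZ} found the same behavior for the polynomial $F_\lambda$ obtained by letting $\lambda$ and $\mu$ have distinct parts, and Alpoge~\cite{Alpoge} proved that $F_\lambda$ is unimodal when $\lambda$ consists of $b$ consecutive integers and $\lambda_1\gg b$. Here and below, $\lambda_1\gg b$ means that $\lambda_1$ exceeds a bound depending only on $b$.

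The main theorem of Zbarsky~\cite[Theorem 12]{Zbarsky} states that for each $b\ge5$ there is an $\epsilon>0$ for which the conditions
\begin{equation}\label{old}
\lambda_1\gg b,\qquad \lambda_{\lfloor b/2\rfloor}>(1-\epsilon)\lambda_1,\qquad \lambda_b\ge\frac{2b-5}{2b-4}\lambda_1
\end{equation}
force $G_\lambda$ to be unimodal. He divides the coefficients into an ascending, a concave and a descending segment. The descending segment is handled by an induction on the corners of $\lambda$. Concavity is extracted from a formula for $G_\lambda$ with $2^b$ terms, and comes down to the nonvanishing of an alternating sum. This is checked by computer for $b<100$, and proved for $b\ge100$ by reducing modulo a prime supplied by a theorem of Nagura. We know of no other proof.

We keep the division into three segments, but treat them differently. Both outer segments follow in a few lines, for every shape, from the order matchings in a rectangle due to Stanley~\cite{Stanley} and Proctor~\cite{Proctor}. For the middle segment we add a column to each $\mu$. This expresses $(1-q^b)G_\lambda$ through diagrams with fewer rows, and the outer segments of those diagrams give every term the sign we want. No expansion of $G_\lambda$ is needed, and the middle condition in \eqref{old} disappears.

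Section~\ref{sec:gen} contains the column identity and a bound on third differences. Section~\ref{sec:seg} treats the outer segments, and section~\ref{sec:con} treats the middle one and completes the proof. In section~\ref{sec:conj}, which is not needed for the main theorem, we settle Conjecture 15 of \cite{Zbarsky}.

\section{Generating Function}\label{sec:gen}
For $n\in\mathbb{Z}$, write
\[
d_\lambda(n)=[q^n](1-q)G_\lambda(q),\qquad e_\lambda(n)=d_\lambda(n)-d_\lambda(n-1)
\]
for the first and second differences of the coefficients. Let $\lambda^{(i)}=(\lambda_{i+1},\ldots,\lambda_b)$, and note that $G_\emptyset=1$. Implied constants depend only on the number of rows. With $(q)_k=(1-q)\cdots(1-q^k)$, the partitions with at most $k$ parts have generating function $1/(q)_k$, and
\begin{equation}\label{gauss}
G_{(c^k)}(q)=\frac{(1-q^{c+1})\cdots(1-q^{c+k})}{(q)_k}.
\end{equation}

Our first identity is modeled on Lemma 1 of \cite{Stanton}, with a full column added in place of a single square. A related recurrence appears in \cite[Section 3]{AR}.

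\begin{proposition}\label{column}
Let $\lambda$ have $b$ parts, and let $S_i$ be the set of partitions $\sigma=(\sigma_1,\ldots,\sigma_i)$ with $\sigma_i=\lambda_i$ and $\sigma_j<\lambda_j$ for $j<i$. Then
\[
(1-q^b)G_\lambda=G_{(\lambda_1,\ldots,\lambda_{b-1})}-\sum_{i=1}^b\sum_{\sigma\in S_i}q^{b+|\sigma|}G_{\lambda^{(i)}}.
\]
\end{proposition}
\begin{proof}
Let $T$ be the generating function of those $\mu\subseteq\lambda$ that have $\mu_i=\lambda_i$ for some $i\le b$. Adding a column of height $b$ maps the other $\mu\subseteq\lambda$ bijectively onto the partitions inside $\lambda$ with $b$ nonzero parts. Hence $q^b(G_\lambda-T)=G_\lambda-G_{(\lambda_1,\ldots,\lambda_{b-1})}$. If $i$ is the first index with $\mu_i=\lambda_i$, then $\mu$ is an arbitrary $\sigma\in S_i$ followed by an arbitrary partition inside $\lambda^{(i)}$. Thus $T=\sum_i\sum_{\sigma\in S_i}q^{|\sigma|}G_{\lambda^{(i)}}$.
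\end{proof}

The next lemma rests on a familiar kind of recurrence; compare the determinant for $G_\lambda$ in \cite{GL}.

\begin{lemma}\label{numerator}
If $\lambda$ has $b$ parts, then the absolute values of the coefficients of $P_\lambda=(q)_bG_\lambda$ have sum $O(1)$.
\end{lemma}
\begin{proof}
Sort the partitions $\mu\not\subseteq\lambda$ with at most $b$ parts by the last index $i$ with $\mu_i>\lambda_i$. The first $i$ parts are then arbitrary subject to being at least $\lambda_i+1$, and the rest form an arbitrary partition inside $\lambda^{(i)}$. So
\[
\frac1{(q)_b}=G_\lambda+\sum_{i=1}^b\frac{q^{i(\lambda_i+1)}}{(q)_i}G_{\lambda^{(i)}},
\qquad\text{that is,}\qquad
P_\lambda=1-\sum_{i=1}^bq^{i(\lambda_i+1)}\frac{(q)_b}{(q)_i(q)_{b-i}}P_{\lambda^{(i)}}.
\]
The quotients on the right are polynomials by \eqref{gauss}, and they do not depend on $\lambda$. The lemma follows by induction on $b$.
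\end{proof}

By partial fractions, a fixed rational function whose poles are roots of unity and have order at most $r\ge1$ has $n$th coefficient $O((n+1)^{r-1})$. Note that $1/(q)_b$ has a pole of order $b$ at $1$, while its other poles have order at most $\lfloor b/2\rfloor$.

\begin{corollary}\label{smooth}
If $\lambda$ has $b\ge5$ parts, then $e_\lambda(n)-e_\lambda(n-1)=O(\lambda_1^{b-4})$ for $n\le b\lambda_1$.
\end{corollary}
\begin{proof}
Since $\lfloor b/2\rfloor\le b-3$, every pole of $(1-q)^3/(q)_b$ has order at most $b-3$. Its coefficients up to degree $b\lambda_1$ are therefore $O(\lambda_1^{b-4})$. By Lemma~\ref{numerator}, this remains true after multiplying by $P_\lambda$, and the product is $(1-q)^3G_\lambda$.
\end{proof}

\section{Ascending and Descending Segments}\label{sec:seg}
The following classical lemma is due to Stanley~\cite{Stanley}. For completeness we include a version of Proctor's proof~\cite{Proctor}.

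\begin{lemma}\label{matching}
Let $L_n$ be the set of partitions of $n$ inside a rectangle $X$. If $2n\le|X|+1$, there is an injection $L_{n-1}\to L_n$ that adds a square to each partition. If $2n\ge|X|+1$, there is an injection $L_n\to L_{n-1}$ that removes a square from each partition.
\end{lemma}
\begin{proof}
Taking complements in $X$ turns the first claim into the second, so we prove the first. Let $X=(c^k)$ and $w(x)=x(k+c-x)$. Give the square $s$ in row $i$ and column $j$ the weight $w_s=w(k+j-i)>0$. On the real vector space with the partitions inside $X$ as an orthonormal basis, define $U\mu=\sum_s\sqrt{w_s}\,(\mu\cup s)$, summed over the squares $s\in X$ that can be added to $\mu$. Let $D$ be the adjoint of $U$.

For distinct $\mu,\nu\in L_{n-1}$ we have $\langle U\mu,U\nu\rangle=\langle D\mu,D\nu\rangle$: both equal $\sqrt{w_sw_t}$ if $\mu\setminus\nu$ and $\nu\setminus\mu$ are single squares $s$ and $t$, and both vanish otherwise. Next, put $x_i=\mu_i+k-i$. A square added to row $i$ of $\mu$ has weight $w(x_i+1)$, and a square removed from it has weight $w(x_i)$. So
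\[
\|U\mu\|^2-\|D\mu\|^2=\sum_{i=1}^k\bigl(w(x_i+1)-w(x_i)\bigr)=\sum_{i=1}^k(k+c-1-2x_i)=kc-2|\mu|.
\]
The forbidden moves do not affect the first sum, since $w(x_1+1)=0$ if $\mu_1=c$, $w(x_k)=0$ if $\mu_k=0$, and $w(x_{i+1}+1)=w(x_i)$ if $\mu_i=\mu_{i+1}$.

Therefore $\|Uv\|^2=\|Dv\|^2+(kc-2n+2)\|v\|^2$ on the span of $L_{n-1}$, and $U$ is injective there. Its matrix has a nonzero minor of order $|L_{n-1}|$, and any nonzero term in the expansion of that minor is an injection of the required kind.
\end{proof}

Part (b) below refines Proposition 6 of \cite{Zbarsky}, whose proof also holds fixed the squares outside a rectangle.

\begin{proposition}\label{segments}
Let $\lambda$ be any partition and $X$ a rectangle, possibly empty.
\begin{enumerate}
\item[(a)] If $\lambda\subseteq X$ and $2n>|X|$, then $d_\lambda(n)\le0$.
\item[(b)] If $X\subseteq\lambda$ and $2n\le|X|$, then $d_\lambda(n)\ge d_X(n)\ge0$.
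\end{enumerate}
\end{proposition}
\begin{proof}
(a) The second injection of Lemma~\ref{matching} only removes squares, so it sends partitions inside $\lambda$ to partitions inside $\lambda$.

(b) Use the first injection of Lemma~\ref{matching}, call it $\phi$, on all sizes below $n$. For $\mu\subseteq\lambda$ of size $n-1$, the union $\mu\cup\phi(\mu\cap X)$ is a partition of $n$ inside $\lambda$. It determines $\mu$, because its part inside $X$ is $\phi(\mu\cap X)$ and its part outside $X$ is $\mu\setminus X$. This injection preserves the property of lying inside $X$, which gives $d_X(n)\ge0$. It also preserves the property of not lying inside $X$, which gives $d_\lambda(n)-d_X(n)\ge0$.
\end{proof}

\section{Concavity}\label{sec:con}
We need to know that a rectangle ascends at a definite rate. The function $g_k$ in the proof is the derivative of the Irwin--Hall density, which was used in this setting by Alpoge~\cite{Alpoge}.

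\begin{lemma}\label{strict}
Let $k\ge3$, and let $I$ be a closed interval contained in $(0,k/2)$. There is a $\delta>0$ such that $d_{(c^k)}(m)\ge\delta c^{k-2}$ whenever $m/c\in I$ and $c$ is sufficiently large.
\end{lemma}
\begin{proof}
Let $t_+^r$ be $t^r$ for $t>0$ and $0$ for $t\le0$. Every pole of $\frac{1-q}{(q)_k}-\frac{1}{k!(1-q)^{k-1}}$ has order at most $k-2$, so
\[
[q^n]\frac{1-q}{(q)_k}=\frac{n_+^{k-2}}{k!\,(k-2)!}+O\bigl((|n|+1)^{k-3}\bigr).
\]
The numerator of \eqref{gauss} expands into $\binom kj$ terms of the form $(-1)^jq^{jc+O(1)}$ for each $j$. Hence, for $m/c\in I$,
\[
d_{(c^k)}(m)=\frac{c^{k-2}}{k!}\,g_k(m/c)+O(c^{k-3}),\qquad
g_k(x)=\sum_{j=0}^k(-1)^j\binom kj\frac{(x-j)_+^{k-2}}{(k-2)!}.
\]
As $g_k$ is continuous, it is enough to show that $g_k>0$ on $(0,k/2)$.

The same formula defines $g_2$, which is $1$ on $(0,1)$, $-1$ on $(1,2)$, and $0$ off $[0,2]$. Pascal's rule gives $g_{k+1}(x)=\int_{x-1}^xg_k$. By induction, $g_k$ vanishes on $(-\infty,0]$ and is odd about $k/2$ (up to its jumps, when $k=2$). Now suppose that $g_k>0$ on $(0,k/2)$, let $0<x<(k+1)/2$, and put $y=\min(x,k-x)$. Oddness gives $g_{k+1}(x)=\int_{x-1}^{y}g_k$, and this is positive because $\max(0,x-1)<y\le k/2$.
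\end{proof}

\begin{proposition}\label{concave}
For each $b\ge5$ there is an $\eta>0$ with the following property. If $\lambda$ has $b$ parts, $\lambda_b\ge\frac{b-1}{b}\lambda_1$ and $\lambda_1\gg b$, then
\[
e_\lambda(n)\le-\eta\lambda_1^{b-3}\qquad\text{for }(b-1)\lambda_1<2n\le b\lambda_1.
\]
\end{proposition}
\begin{proof}
Put $a=\lambda_1$ and $c=\lambda_b$. Multiplying Proposition~\ref{column} by $1-q$ gives
\begin{equation}\label{key}
d_\lambda(n)-d_\lambda(n-b)=d_{(\lambda_1,\ldots,\lambda_{b-1})}(n)-\sum_{i=1}^b\sum_{\sigma\in S_i}d_{\lambda^{(i)}}(n-b-|\sigma|).
\end{equation}
The first term on the right is nonpositive, by Proposition~\ref{segments}(a) with $X=(a^{b-1})$.

Let $i\ge2$ and $\sigma\in S_i$. We have $|\sigma|\ge ic$ and $ba\le\frac{b^2}{b-1}c\le(b+2)c$, so
\[
2(n-b-|\sigma|)\le(b+2-2i)c\le(b-i)c.
\]
Thus $d_{\lambda^{(i)}}(n-b-|\sigma|)\ge0$, by Proposition~\ref{segments}(b) with $X=(c^{b-i})$.

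For $i=1$ the only $\sigma$ is $(a)$. When $a\ge2b$, the number $m=n-b-a$ satisfies
\[
c\le2(a-b)\le 2m\le(b-2)a\le\Bigl(b-1-\frac1{b-1}\Bigr)c.
\]
So $m/c$ lies in a fixed closed interval inside $(0,\frac{b-1}2)$. Proposition~\ref{segments}(b) and Lemma~\ref{strict} give $d_{\lambda^{(1)}}(m)\ge d_{(c^{b-1})}(m)\ge\delta c^{b-3}$, with $\delta>0$ depending only on $b$.

The right side of \eqref{key} is therefore at most $-\delta c^{b-3}\le-\delta(a/2)^{b-3}$. The left side is $e_\lambda(n)+\cdots+e_\lambda(n-b+1)$, which equals $b\,e_\lambda(n)+O(a^{b-4})$ by Corollary~\ref{smooth}. The claim follows for large $a$.
\end{proof}

\begin{theorem}\label{main}
Let $\lambda$ be a partition with $b\ge5$ parts. If $\lambda_b\ge\frac{b-1}{b}\lambda_1$ and $\lambda_1\gg b$, then $G_\lambda$ is unimodal.
\end{theorem}
\begin{proof}
Since $(\lambda_b^b)\subseteq\lambda\subseteq(\lambda_1^b)$ and $(b-1)\lambda_1\le b\lambda_b$, Proposition~\ref{segments} shows that $d_\lambda(n)\ge0$ for $2n\le(b-1)\lambda_1$ and $d_\lambda(n)\le0$ for $2n>b\lambda_1$. Between these ranges $d_\lambda$ is decreasing, by Proposition~\ref{concave}. So a negative value of $d_\lambda$ is never followed by a positive one.
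\end{proof}

Because $\frac{2b-5}{2b-4}\ge\frac{b-1}{b}$, Theorem~\ref{main} contains Zbarsky's theorem, with any $\epsilon$ in \eqref{old}. It also yields his separate result for five parts \cite[Theorem 10]{Zbarsky}, whose hypotheses $\lambda_4\ge\frac56\lambda_1$ and $\lambda_5\ge|\lambda|/6$ imply the two inequalities below.

\begin{corollary}
If $\lambda$ has five parts, $\lambda_4\ge\frac45\lambda_1$, $\lambda_5\ge\frac12\lambda_1$ and $\lambda_1$ is sufficiently large, then $G_\lambda$ is unimodal.
\end{corollary}
\begin{proof}
Theorem~\ref{main} applies to $\nu=(\lambda_1,\lambda_2,\lambda_3,\lambda_4,\lambda_4)$. A partition that fits in $\nu$ but not in $\lambda$ has more than $5\lambda_5$ squares, so $d_\lambda(n)=d_\nu(n)$ for $2n\le5\lambda_1$. For larger $n$, Proposition~\ref{segments}(a) gives $d_\lambda(n)\le0$.
\end{proof}

\section{Conjectures}\label{sec:conj}
Conjecture 15 of \cite{Zbarsky} asserts that for each $b\ge5$ there is an $\epsilon>0$ such that $F_\lambda$ is unimodal whenever $\lambda$ has $b$ distinct parts, $\lambda_b>(1-\epsilon)\lambda_1$ and $\lambda_1\gg b$. It holds with $\epsilon=1/(b+1)$.

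\begin{theorem}
Let $\lambda$ have $b\ge5$ distinct parts. If $\lambda_b\ge\frac{b}{b+1}\lambda_1$ and $\lambda_1\gg b$, then $F_\lambda$ is unimodal.
\end{theorem}
\begin{proof}
Put $a=\lambda_1$, $c=\lambda_b$ and $\nu^k=(\lambda_1-k+1,\ldots,\lambda_{k-1}-1,\lambda_k)$. Subtracting $(k-1,\ldots,1,0)$ from the partitions with $k$ or $k-1$ distinct nonzero parts shows that
\[
F_\lambda=\sum_{k}q^{\binom k2}G_{\nu^k},
\]
where $k$ runs over the nonnegative integers $b,b-2,b-4,\ldots$. Let $f(n)=[q^n](1-q)F_\lambda$, $\nu=\nu^b$ and $m=n-\binom b2$. For $k\le b-2$ the poles of $(1-q)/(q)_k$ have order at most $b-3$. As in Corollary~\ref{smooth}, it follows that
\[
f(n)=d_\nu(m)+O(a^{b-4})\qquad\text{for }n\le ba.
\]

If $n\le a$, adding a square to the first row shows that $f(n)\ge0$. If $2a<2n\le(b-1)(a+1)$, then $c\le 2m\le(b-\frac1b)c$ for large $a$. Proposition~\ref{segments}(b) and Lemma~\ref{strict} then give $d_\nu(m)\ge\delta c^{b-2}$, so $f(n)>0$. If $(b-1)(a+1)<2n\le ba$, then $(b-1)\nu_1<2m\le b\nu_1$, and Proposition~\ref{concave} gives $f(n)-f(n-1)=e_\nu(m)+O(a^{b-4})<0$. Finally, if $2n>ba$, then $2\bigl(n-\binom k2\bigr)>k(a-k+1)$ for every $k\le b$, so Proposition~\ref{segments}(a) applies to each $\nu^k$ and $f(n)\le0$. Thus a negative value of $f$ is never followed by a positive one.
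\end{proof}

Zbarsky also conjectures \cite[Conjecture 13]{Zbarsky} that $G_\lambda$ and $F_\lambda$ are unimodal for all shapes with $\lambda_1\ge b\ge5$, apart from finitely many with $b=6$. Our argument does not reach this. Once $\lambda_b/\lambda_1$ is small, Proposition~\ref{segments} no longer determines the signs of the terms in \eqref{key} throughout the middle segment.

\end{document}
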